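\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}[theorem]{Definition}

\title{On a mixed Tur\'an problem of Mani and Yu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mixed graph has both undirected and directed edges. Give the undirected edges weight $1$ and the directed edges weight $\rho$. How large can $\rho$ be if every large mixed graph avoiding a fixed $F$ is to have weighted density at most $1+o(1)$? The answer $\theta(F)$ is the Tur\'an density coefficient of $F$. Mani and Yu proved that $\theta(F)$ is algebraic, and that finite forbidden families give coefficients of every algebraic degree. This left open which numbers occur, and whether one forbidden mixed graph can give a large degree.

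We determine the set of coefficients up to finitely many values. Apart from these, the coefficients in $(1,\infty)$ are exactly the numbers
$$1+\frac1\lambda,$$
where $\lambda>0$ is the spectral radius of a graph with at most $\lambda+3$ vertices. We deduce that every algebraic degree is attained by a single forbidden mixed graph.
\end{abstract}

\section{Introduction}

A \textit{mixed graph} is a simple graph in which some of the edges have been given a direction. We call the directed edges \textit{arcs}, and ``edge'' refers to either kind. A \textit{homomorphism} $F\to G$ is a map from $V(F)$ to $V(G)$ that takes edges to edges and takes arcs to arcs of the same direction. In particular, an undirected edge may be mapped to an arc. We say that $G$ \textit{contains} $F$ if there is an injective homomorphism $F\to G$. If $G$ has $n$ vertices, then $\alpha(G)\binom n2$ and $\beta(G)\binom n2$ denote its numbers of undirected edges and of arcs. Forbidden mixed graphs are always assumed to have an edge.

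\begin{definition}
Let $\F$ be a finite family of mixed graphs. The Tur\'an density coefficient $\theta(\F)\in[1,\infty]$ is the supremum of all $\rho$ such that
$$\alpha(G)+\rho\,\beta(G)\le 1+o(1)$$
as $n\to\infty$, for all $n$-vertex mixed graphs $G$ containing no member of $\F$. We write $\theta(F)$ for $\theta(\{F\})$.
\end{definition}

Inequalities of this kind arose in the enumeration of $k$-SAT functions by Dong, Mani and Zhao \cite{DMZ}. The parameter was then studied systematically by Mani and Yu \cite{MY}. They proved an Erd\H{o}s--Stone--Simonovits type theorem, which bounds $\theta(F)$ in terms of the chromatic number, and they gave a variational characterization of $\theta(F)$. From it they deduced that $\theta(F)$ is algebraic whenever it is finite. They also found an $F$ for which $\theta(F)$ is irrational and, for every $d$, a finite family whose coefficient has algebraic degree $d$. (Liu and Pikhurko \cite{LP} obtained large degrees for Tur\'an densities of finite families of hypergraphs.)

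Two problems remain. Which algebraic numbers are Tur\'an density coefficients? And can the degree be arbitrarily large when only one mixed graph is forbidden? In the ordinary Tur\'an problem a family has the same density as one of its members, but here this is false. A family can exclude unwanted constructions one at a time, while a single $F$ must embed in all of them and still avoid the intended one.

Our answer is in terms of eigenvalues. For an ordinary graph $G$, let $\lambda(G)$ be its \textit{spectral radius}, that is, the largest eigenvalue of its adjacency matrix.

\begin{definition}[Template]
A template is a mixed graph $T$ in which every two vertices are joined by an edge. We write $D(T)$ for the ordinary graph formed by the arcs of $T$, with directions ignored, and we put $\lambda(T)=\lambda(D(T))$.
\end{definition}

\begin{definition}
For a finite family $\F$ of mixed graphs, let
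$$\Lambda(\F)=\sup\{\lambda(T): T \text{ is a template and no } F\in\F \text{ has a homomorphism to } T\}.$$
\end{definition}

We will see that $\theta(\F)=1+1/\Lambda(\F)$. For example, if $F$ is a triangle with one arc, then a template that has an arc and avoids $F$ has only two vertices. So $\Lambda(F)=1$ and $\theta(F)=2$. The task is to decide which spectral radii can be singled out by one $F$.

\begin{theorem}\label{thm:main}
There is a constant $\lambda_0$ such that the following holds for every real $\lambda>0$.
\begin{enumerate}[(a)]
\item If $\theta(F)=1+1/\lambda$ for a mixed graph $F$, then $\lambda$ is the spectral radius of a graph with at most $\lambda+3$ vertices.
\item If $\lambda\ge\lambda_0$ is the spectral radius of a graph with at most $\lambda+3$ vertices, then $\theta(F)=1+1/\lambda$ for some mixed graph $F$.
\end{enumerate}
\end{theorem}

Only finitely many graphs have fewer than $\lambda_0+3$ vertices, so the theorem determines the set of coefficients up to finitely many values. We do not decide all of these. Some exception is necessary, since (b) fails for $\lambda=\sqrt3$, as we show in Section \ref{sec:discussion}. Theorem \ref{thm:main} also settles the second problem.

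\begin{theorem}\label{thm:degree}
For every integer $d\ge1$ there is a mixed graph $F$ such that $\theta(F)$ is algebraic of degree exactly $d$.
\end{theorem}

Section \ref{sec:construction} contains the construction behind Theorem \ref{thm:main}(b), which is the main part of the paper. In Section \ref{sec:reduction} we prove the formula $\theta=1+1/\Lambda$, and in Section \ref{sec:upper} we prove Theorem \ref{thm:main}(a). Theorem \ref{thm:degree} is deduced in Section \ref{sec:discussion}, where we also treat families and state some open problems.

\section{Construction}\label{sec:construction}

This section is devoted to the following statement.

\begin{proposition}\label{prop:construction}
Let $n$ be sufficiently large, and let $G$ be a graph on $n$ vertices with $\lambda(G)>n-3$. Then $\Lambda(F)=\lambda(G)$ for some mixed graph $F$.
\end{proposition}

Let us first see why this gives Theorem \ref{thm:main}(b). Suppose that $\lambda=\lambda(G)$, where $G$ has $n\le\lambda+3$ vertices. If $n=\lambda+3$, then $\lambda$ is an integer and we replace $G$ by $K_{\lambda+1}$. So we may assume that $\lambda>n-3$. Since $n\ge\lambda+1$, the proposition applies once $\lambda$ is large. The formula $\theta=1+1/\Lambda$ (Proposition \ref{prop:formula} below) then gives $\theta(F)=1+1/\lambda$.

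For the rest of the section we fix $G$ and write $\lambda=\lambda(G)$. We will define $F$, then a template $B$ with $D(B)=G$, and finally show that there is no homomorphism $F\to B$.

\subsection{The mixed graph $F$}

Let $E$ be the template on $n+1$ vertices with exactly one arc. Let $\T$ consist of $E$ and of all templates $T$ on at most $n$ vertices with $\lambda(T)>\lambda$, one from each isomorphism class. Every member of $\T$ has an arc. Since $\lambda(T)\le|T|-1$, every member has at least $n-1$ vertices.

A homomorphism between templates is injective, so it cannot decrease the spectral radius. Hence
\begin{equation}\label{eq:none}
\text{no member of $\T$ has a homomorphism to a template $B$ with $D(B)=G$.}
\end{equation}

We take $F$ to be the product of the members of $\T$. Its vertex set is $\prod_{T\in\T}V(T)$. Two vertices are adjacent if they differ in every coordinate, and the edge is directed from $x$ to $y$ if $x_T\to y_T$ is an arc in every factor $T$. Each projection is a homomorphism. A template with spectral radius larger than $\lambda$ either is isomorphic to a member of $\T$ or contains $E$, so $F$ has a homomorphism to it. Therefore $\Lambda(F)\le\lambda$, and it remains to find a template $B$ with $D(B)=G$ to which $F$ has no homomorphism.

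Such a homomorphism would be a proper $n$-coloring of a product of cliques, so we need to understand these colorings. Let $K_k^L$ be the graph on $[k]^L$ in which two points are adjacent if they differ in every coordinate. We will often use the following when $k\ge3$: any two points $y,y'$ have a common neighbor, and they have neighbors $z,z'$, respectively, that are adjacent to each other.

Greenwell and Lov\'asz \cite{GL} showed that every proper $k$-coloring of $K_k^L$ depends on one coordinate. We need the version with a spare color, which is a case of a theorem of Brakensiek and Guruswami \cite{BG}. We include a proof.

\begin{lemma}\label{lem:coloring}
Let $k\ge5$, and let $f$ be a proper coloring of $K_k^L$ from a set of $k+1$ colors. Then there are a coordinate $i$, a color $v$, and a bijection $\pi$ from $[k]$ to the other $k$ colors, such that $f(x)\in\{\pi(x_i),v\}$ for all $x$.
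\end{lemma}

\begin{proof}
We use induction on $L$. The case $L=1$ is trivial. If $L=2$, then each color class lies in a line, meaning a row or a column. If $k+1$ lines cover the grid, they include all rows or all columns. This gives the statement, and the class of $v$ also lies in a line.

Let $L\ge3$. Choose a coordinate $j$ and write the points as $(a,y)$, where $a$ is the $j$th entry and $y\in Y=K_k^{L-1}$. Call $y$ \textit{flat} if some color appears twice on $[k]\times\{y\}$. For a $k$-clique $Q$ of $Y$, apply the case $L=2$ to $[k]\times Q$. If the distinguished coordinate is the one in $Q$, then all points of $Q$ are flat. Otherwise only $v$ can be repeated, and at most one point of $Q$ is flat. Exchanging one entry between two points of $Q$ gives another $k$-clique that shares $k-2\ge2$ points with $Q$, and any two $k$-cliques are linked by such moves. So the same alternative holds for every $Q$.

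Suppose that the second alternative holds for $j$. Let $h_j(a,b)$ be the color of the point with $a$ in position $j$ and $b$ everywhere else. Take $Q$ to be the clique of constant points. Since the spare color lies in one line, there is a value $e_j$ such that $h_j(a,b)=f(a,\dots,a)$ whenever $a,b\ne e_j$. This cannot happen for both $j=1$ and $j=2$. Indeed, for distinct $a,b,b'\notin\{e_1,e_2\}$, the adjacent points $(a,b,b,\dots,b)$ and $(b',a,b',\dots,b')$ would have the same color.

We may therefore choose $j$ so that every $y\in Y$ is flat. Let $g(y)$ be a color that appears twice on $[k]\times\{y\}$. If $z$ is adjacent to $y$, then every $(a,y)$ has a neighbor in $[k]\times\{z\}$ of color $g(z)$, so $f(a,y)\ne g(z)$. In particular $g$ is a proper coloring of $Y$. Let $i,v,\pi$ be given by the induction hypothesis for $g$.

If $f(a,y)=\pi(b)$ and $y_i\ne b$, then $g(z)=v$ for every neighbor $z$ of $y$ with $z_i=b$. This cannot occur for two different values of $b$, since we could choose the two corresponding points $z$ to be adjacent. Thus there is a value $b_0$ such that, for each $b\ne b_0$, the color $\pi(b)$ is used only where the $i$th entry is $b$. The set $H$ of points with $i$th entry $b_0$ then uses only the colors $v$ and $\pi(b_0)$. If both of these also appeared outside $H$, two points witnessing this would have a common neighbor in $H$, for which no color is left. So one of the two colors is used only on $H$, and the other serves as the spare color.
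\end{proof}

\subsection{Constructing $B$}

Since $G$ is nearly complete, its leading eigenvector is nearly constant. The next lemma makes this precise. For a vector $x$ and a set $S$ of vertices, we write $x(S)=\sum_{u\in S}x_u$.

\begin{lemma}\label{lem:perron}
Let $H$ be a graph on $m$ vertices with $\mu=\lambda(H)>0$. Let $x$ be a nonnegative eigenvector for $\mu$ whose entries sum to $\mu+1$. Then $x_u\le\min\{1,d_H(u)/\mu\}$ for all $u$, and $\sum_u(1-x_u)=m-1-\mu$.
\end{lemma}

\begin{proof}
We have $\mu x_u=x(N_H(u))\le\mu+1-x_u$, so $x_u\le1$. Hence $\mu x_u\le d_H(u)$. The last statement is the normalization.
\end{proof}

To define $B$ we have to orient the edges of $G$; the non-edges of $G$ become the undirected edges of $B$. From now on $d(u)$ is the degree in $G$, and $N^+(u)$ and $N^-(u)$ are the out-neighborhood and in-neighborhood in $B$.

\begin{claim}\label{claim:orient}
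The edges of $G$ can be oriented so that the following hold for all distinct vertices $u,w$, where $\sigma=d(u)+d(w)$.
\begin{enumerate}[(i)]
\item $|N^+(u)\cup N^-(w)|\le0.76n$.
\item If $\sigma\ge1000$, then $|N^+(u)|+|N^-(w)|\le0.55\sigma$.
\item If $\sigma<1000$, then at least one of $N^+(u)\setminus\{w\}$ and $N^-(w)\setminus\{u\}$ is empty.
\end{enumerate}
\end{claim}

\begin{proof}
Apply Lemma \ref{lem:perron} to $G$. We get $\sum_u(1-x_u)<2$, and a vertex of degree less than $n/4$ has $x_u<1/3$. So there are at most two such vertices, and at most one unordered pair has $\sigma<n/4$. If there is a pair with $\sigma<1000$, direct all edges between this pair and the other vertices away from the pair, and direct the edge inside the pair (if any) arbitrarily. This ensures (iii) and fixes fewer than $1000$ edges. Orient all other edges independently and uniformly at random.

Fix $u$ and $w$. With at most $1002$ exceptions, the vertices $t$ lie in $N^+(u)\cup N^-(w)$ independently, each with probability at most $3/4$. By Hoeffding's inequality, (i) fails with probability $e^{-\Omega(n)}$. The left side of (ii) is a sum of at most $\sigma$ independent variables with values in $[0,2]$, and its mean is $\sigma/2+O(1)$. So if $\sigma\ge n/4$, then (ii) fails with probability $e^{-\Omega(n)}$.

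Finally, suppose that $1000\le\sigma<n/4$. Then no edge was fixed in advance, so the left side of (ii) has mean $\sigma/2$ and variance at most $(\sigma+2)/4\le\sigma/2$. By Chebyshev's inequality, (ii) fails with probability at most $200/\sigma\le1/5$. This case arises for at most two ordered pairs. The total failure probability is therefore at most $2/5+o(1)$.
\end{proof}

We fix such an orientation. Note that (i)--(iii) remain true if all arcs are reversed, since this amounts to interchanging $u$ and $w$.

\subsection{Showing that there is no homomorphism $F\to B$}

Suppose that $f\colon F\to B$ is a homomorphism. By \eqref{eq:none}, the product $F$ has at least two factors. In each factor $T'$ choose a set $A_{T'}$ of $n-1$ vertices that includes both ends of some arc. The product of these sets is a copy of $K_{n-1}^L$, properly colored by the $n$ vertices of $B$. Lemma \ref{lem:coloring} gives a factor $T$, a vertex $v$ of $B$, and a bijection $\pi\colon A_T\to V(B)\setminus\{v\}$ such that
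$$f(a,y)\in\{\pi(a),v\}\qquad\text{for all } a\in A_T \text{ and } y\in Y:=\prod_{T'\ne T}A_{T'}.$$
Fix $p,q\in Y$ such that $p_{T'}\to q_{T'}$ is an arc in every factor $T'\ne T$. Then each arc $s\to t$ of $T$ lifts to the arc $(s,p)\to(t,q)$ of $F$.

\begin{claim}
The template $T$ has exactly $n-1$ vertices.
\end{claim}

\begin{proof}
Suppose that there is a vertex $s\in V(T)\setminus A_T$. If $f(s,y)=\pi(a)$, then $f(a,z)=v$ for every neighbor $z$ of $y$ in $Y$. It follows that $f(s,\cdot)$ is constant on $Y$. Indeed, suppose that $f(s,y)=\pi(a)$ and $f(s,y')=\pi(a')$ with $a\ne a'$. Choose adjacent neighbors $z,z'$ of $y,y'$. Then $(a,z)$ and $(a',z')$ are adjacent and both have color $v$, which is impossible. Suppose instead that $f(s,y)=\pi(a)$ and $f(s,y')=v$. Choose a common neighbor $z$ of $y$ and $y'$. Then $(a,z)$ and $(s,y')$ are adjacent and both have color $v$, which is again impossible.

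The constant value of $f(s,\cdot)$ does not appear on $A_T\times Y$. If this value is $v$, then $f(a,y)=\pi(a)$ throughout $A_T\times Y$. If it is $\pi(a_0)$, then $f(a_0,\cdot)$ is identically $v$, and this forces $f(a,y)=\pi(a)$ for all $a\in A_T\setminus\{a_0\}$. Since $s$ was arbitrary, $f$ is constant on $\{t\}\times Y$ for every $t\in V(T)$. Lifting arcs, we see that these constants define a homomorphism $T\to B$, contrary to \eqref{eq:none}.
\end{proof}

In particular $T\ne E$, so $\mu:=\lambda(T)$ satisfies
$$n-3<\lambda<\mu\le n-2.$$
If $\lambda\ge n-2$ this is already a contradiction, and the orientation of $B$ plays no role. In general we must show that the spare vertex $v$ is of no help.

Identify $V(T)$ with $V(B)\setminus\{v\}$ by means of $\pi$, and let
$$U^+=\{s: f(s,p)=v\},\qquad U^-=\{s: f(s,q)=v\}.$$
The vertices $(s,p)$ and $(t,q)$ are adjacent whenever $s\ne t$. So either one of $U^+,U^-$ is empty, or they are the same one-element set. If $U^+=U^-$, then $f(\cdot,p)=f(\cdot,q)$ is a homomorphism $T\to B$, contrary to \eqref{eq:none}. Thus exactly one of the two sets is empty. After reversing all arcs of $T$ and $B$ if necessary, we have a nonempty set $U\subseteq V(T)$ with the following property.
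\begin{equation}\label{eq:arcs}
\begin{gathered}
\text{If $s\to t$ is an arc of $T$, then $B$ contains the arc $v\to t$ when $s\in U$,}\\
\text{and $B$ contains the arc $s\to t$ when $s\notin U$.}
\end{gathered}
\end{equation}
We will not use $f$ again.

Write $H=D(T)$ and $W=V(T)\setminus U$. By \eqref{eq:arcs}, $H[W]$ is a subgraph of $G[W]$. Also by \eqref{eq:arcs},
\begin{equation}\label{eq:nbhd}
N_H(s)\subseteq N^+(v)\cup N^-(s)\cup U\qquad\text{for } s\in U.
\end{equation}
Let $x$ be the eigenvector of $H$ from Lemma \ref{lem:perron}. It satisfies
\begin{equation}\label{eq:deficit}
\sum_u(1-x_u)=n-2-\mu<1.
\end{equation}
Let $A_H$ be the adjacency matrix of $H$, and let $x_W$ be obtained from $x$ by setting the entries in $U$ to zero. Multiply the eigenvalue equation at $w$ by $x_w$ and sum over $w\in W$. This gives
\begin{equation}\label{eq:delta}
\delta:=\mu\|x_W\|^2-x_W^{\mathsf T}A_Hx_W=\sum_{s\in U}x_s\,x(N_H(s)\cap W)\le\mu\sum_{s\in U}x_s^2.
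\end{equation}

\begin{claim}\label{claim:U}
We have $|U|\le2$. If $|U|=2$, then $x_s\ge0.6$ for both $s\in U$.
\end{claim}

\begin{proof}
By \eqref{eq:arcs}, the set $U\setminus N^+(v)$ is independent in $H$. If it had at least $0.01n$ elements, each of them would have degree at most $0.99n$ and hence $x_s\le0.995$. This contradicts \eqref{eq:deficit} for large $n$. So \eqref{eq:nbhd} and Claim \ref{claim:orient}(i) give $d_H(s)\le0.77n$ for every $s\in U$. Hence $x_s^2\le0.6$ for $s\in U$, and \eqref{eq:deficit} gives $|U|\le4$.

Using $x_w^2\ge1-2(1-x_w)$, we get $\|x_W\|^2\ge|W|-2\ge n-7$. The graph $H[W]$ has spectral radius at most $|W|-1=n-2-|U|$. Since $\mu>n-3$, it follows that $\delta\ge(|U|-1)(n-7)$. Comparing with \eqref{eq:delta},
$$0.6|U|\ge\sum_{s\in U}x_s^2\ge(|U|-1)\,\frac{n-7}{n-2}.$$
For large $n$ this excludes $|U|=3$ and $|U|=4$. When $|U|=2$, it gives $x_s^2\ge0.39$ for both $s\in U$.
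\end{proof}

We now turn $x$ into a test vector for $G$. For $u\in U\cup\{v\}$, let $b_u=x(N_G(u)\cap W)$. Define $z_w=x_w$ for $w\in W$, and $z_u=b_u/\mu$ for $u\in U\cup\{v\}$. Since $\lambda<\mu$ and $H[W]\subseteq G[W]$,
$$0>z^{\mathsf T}A_Gz-\mu\|z\|^2\ge-\delta+\sum_{u\in U\cup\{v\}}\bigl(2z_ub_u-\mu z_u^2\bigr)=-\delta+\frac1\mu\sum_{u\in U\cup\{v\}}b_u^2.$$
Together with \eqref{eq:delta}, this gives
\begin{equation}\label{eq:final}
b_v^2+\sum_{s\in U}b_s^2<\sum_{s\in U}(\mu x_s)^2.
\end{equation}
For $s\in U$ write $\sigma_s=d(v)+d(s)$.

Suppose first that $\sigma_s\ge1000$ for every $s\in U$. Each $u\in U\cup\{v\}$ has at least $d(u)-2$ neighbors in $W$, so $b_u\ge d(u)-3$ by \eqref{eq:deficit}. On the other hand, \eqref{eq:nbhd} and Claim \ref{claim:orient}(ii) give $\mu x_s\le d_H(s)\le0.55\sigma_s+1$. By the Cauchy--Schwarz inequality,
$$\frac{b_v^2}{2}+b_s^2\ge\frac{(b_v+b_s)^2}{3}\ge\frac{(\sigma_s-6)^2}{3}\ge(0.55\sigma_s+1)^2\ge(\mu x_s)^2.$$
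Summing over the at most two elements of $U$ contradicts \eqref{eq:final}.

Suppose instead that $\sigma_s<1000$ for some $s\in U$. Then $x_s\le1001/\mu<0.6$, so $U=\{s\}$ by Claim \ref{claim:U}. Now $N_H(s)$ lies in the union of $N^+(v)\setminus\{s\}$ and $N^-(s)\setminus\{v\}$, and one of these sets is empty by Claim \ref{claim:orient}(iii). Hence $\mu x_s=x(N_H(s))\le\max\{b_v,b_s\}$, which also contradicts \eqref{eq:final}.

So there is no homomorphism $F\to B$. This proves Proposition \ref{prop:construction}. \qed

\section{Reduction to templates}\label{sec:reduction}

We now prove the formula that connects $\theta$ with $\Lambda$. It is an eigenvalue form of the variational characterization of Mani and Yu \cite{MY}, and the proof combines the regularity lemma with the argument of Motzkin and Straus \cite{MS}. We read $1/0$ as $\infty$ and $1/\infty$ as $0$.

\begin{proposition}\label{prop:formula}
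For every finite family $\F$ of mixed graphs, $\theta(\F)=1+1/\Lambda(\F)$.
\end{proposition}

The first step is to pass from subgraphs to homomorphisms.

\begin{lemma}\label{lem:clean}
Let $\F$ be a finite family, let $\ep>0$, and let $n$ be sufficiently large. Suppose that an $n$-vertex mixed graph $G$ contains no member of $\F$. Then we can delete at most $\ep n^2$ edges of $G$ so that no member of $\F$ has a homomorphism to the remaining mixed graph.
\end{lemma}

\begin{proof}
Between two disjoint sets of vertices there are three types of edge: the undirected edges, and the arcs in each of the two directions. Encode an undirected edge as a pair of opposite arcs, and apply the directed regularity lemma of Alon and Shapira \cite{AS} with a parameter $\eta$ that is small in terms of $\ep$ and $\F$. It gives a partition into an exceptional set of size at most $\eta n$ and boundedly many, but at least $1/\eta$, clusters of equal size. All but an $\eta$-fraction of the pairs of clusters are $\eta$-regular in each of the three types.

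Delete the edges that meet the exceptional set, lie inside a cluster, or lie in an irregular pair. In each remaining pair, delete the edges of every type that has density less than $\ep/4$ there. At most $\ep n^2$ edges are deleted.

Suppose that $\varphi$ is a homomorphism from some $F\in\F$ to what remains. Assign each vertex $u$ of $F$ to the cluster containing $\varphi(u)$, and each edge of $F$ to the type of its image. Every edge of $F$ is now assigned to a regular pair of density at least $\ep/4$ in its type. The standard greedy embedding, in its edge-colored form (see \cite[Lemma 7.5.2]{Diestel} and \cite[Section 3]{LMT}), finds distinct vertices in the assigned clusters that are joined by edges of the assigned types. So $G$ contains $F$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:formula}]
Let $\rho>1$. For a mixed graph $G$ and a probability vector $x$ on $V(G)$, put
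$$P_G(x)=2\sum_{uw\text{ undirected}}x_ux_w+2\rho\sum_{uw\text{ directed}}x_ux_w.$$
If $T$ is a template and $A$ is the adjacency matrix of $D(T)$, then
$$P_T(x)=1-\|x\|^2+(\rho-1)\,x^{\mathsf T}Ax.$$
Since $\lambda(T)$ has a nonnegative eigenvector, it follows that
\begin{equation}\label{eq:lagrange}
\max_xP_T(x)>1\quad\text{if and only if}\quad(\rho-1)\lambda(T)>1.
\end{equation}

Suppose that $(\rho-1)\Lambda(\F)>1$. Choose a template $T$ that receives no homomorphism from $\F$, together with a vector $x$ such that $P_T(x)>1$. Replace each vertex $u$ of $T$ by an independent set of $x_un+O(1)$ vertices, and join these sets as in $T$. The resulting mixed graph maps homomorphically to $T$, so it contains no member of $\F$. It has $\alpha+\rho\beta=P_T(x)+o(1)$, so the inequality defining $\theta(\F)$ fails for $\rho$.

Now suppose that $(\rho-1)\Lambda(\F)\le1$, and let $G$ be an $n$-vertex mixed graph containing no member of $\F$. Let $G'$ be obtained by deleting $o(n^2)$ edges as in Lemma \ref{lem:clean}. Choose a maximizer $x$ of $P_{G'}$ with the smallest possible support. If two vertices of the support were non-adjacent, then $P_{G'}$ would be affine as we move weight between them, and we could make the support smaller. So the support induces a template, and this template receives no homomorphism from $\F$. By \eqref{eq:lagrange}, $P_{G'}(x)\le1$. Evaluating $P_{G'}$ at the uniform vector gives $\alpha(G)+\rho\beta(G)\le1+o(1)$.
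\end{proof}

\section{The upper bound on the number of vertices}\label{sec:upper}

Here we prove Theorem \ref{thm:main}(a). Given Proposition \ref{prop:formula}, this is the argument by which Mani and Yu \cite{MY} bound $\theta(F)$ in terms of the chromatic number. A \textit{head} or \textit{tail} of $F$ is a vertex that is the head or tail of some arc. As in \cite{MY}, we call $F$ \textit{collapsible} if its heads and its tails form two disjoint independent sets.

Suppose that $\theta(F)=1+1/\lambda$ with $0<\lambda<\infty$, so that $\Lambda(F)=\lambda$. We first check that $F$ is collapsible. Let $S_m$ be the template on $m+1$ vertices whose arcs go from $m$ of the vertices to the remaining one. Then $\lambda(S_m)=\sqrt m$, so $F$ has a homomorphism to $S_m$ when $m$ is large. This homomorphism takes all heads to the center and all tails elsewhere. Hence the heads are independent, and no head is a tail. Reversing the arcs of $S_m$ shows that the tails are independent too.

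Let $\chi$ be the chromatic number of the graph underlying $F$. Then $F$ has a homomorphism to every template that has an arc and at least $\chi+2$ vertices. Indeed, we can send all tails and all heads to the two ends of that arc, and color the rest of $F$ properly with $\chi$ further vertices. So the supremum defining $\Lambda(F)$ is attained by a template $T$ with at most $\chi+1$ vertices.

On the other hand, $F$ has no homomorphism to a tournament on $\chi-1$ vertices, and such a tournament has spectral radius $\chi-2$. Thus $\lambda\ge\chi-2$. The graph $D(T)$ therefore has spectral radius $\lambda$ and at most $\chi+1\le\lambda+3$ vertices. \qed

\section{Discussion}\label{sec:discussion}

By Theorem \ref{thm:main}, finding coefficients of a given degree reduces to finding nearly complete graphs whose spectral radius has that degree. Complete multipartite graphs are enough.

\begin{proof}[Proof of Theorem \ref{thm:degree}]
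Fix $d$ and let $m$ be large. Let $G$ be the complete multipartite graph with $m$ parts of size $1$ and one part of each of the sizes $2,\dots,d$. Let $n$ be its number of vertices. The number of missing edges does not depend on $m$, so the average degree of $G$ exceeds $n-2$, and hence $\lambda:=\lambda(G)>n-2$. By Theorem \ref{thm:main}(b), $\theta(F)=1+1/\lambda$ for some $F$. It remains to show that $\lambda$ has degree $d$. This is clear for $d=1$, so let $d\ge2$.

The leading eigenvector of $G$ is proportional to $1/(\lambda+s)$ on each part of size $s$. Therefore
$$\frac{m}{\lambda+1}+\sum_{s=2}^d\frac{s}{\lambda+s}=1.$$
Let $q(t)=\prod_{s=2}^d(t+s)$. Clearing denominators, we find that $\lambda$ is a root of
$$p_m(t)=(t+1)q(t)\Bigl(1-\sum_{s=2}^d\frac{s}{t+s}\Bigr)-m\,q(t),$$
which is a monic integer polynomial of degree $d$. It does not vanish at any of $-2,\dots,-d$, so it has no root in common with $q$. As $m\to\infty$ we have $p_m/m\to-q$. So $d-1$ roots of $p_m$ tend to the roots of $q$, while the remaining root $\lambda$ tends to infinity. For large $m$, every root $\zeta\ne\lambda$ thus satisfies $0<|q(\zeta)|<1$.

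If $p_m$ were reducible, it would have a nonconstant monic integer factor that does not vanish at $\lambda$. The product of $q(\zeta)$ over the roots $\zeta$ of this factor would be a nonzero integer of absolute value less than $1$. So $p_m$ is irreducible, and $\lambda$ has degree $d$.
\end{proof}

For families, the restriction on the number of vertices disappears. Let $G$ be any graph with an edge, and form the family $\T$ as in Section \ref{sec:construction}. Every template with spectral radius larger than $\lambda(G)$ contains a member of $\T$, so \eqref{eq:none} gives $\Lambda(\T)=\lambda(G)$. Conversely, if a finite family has a collapsible member (as $\T$ does, namely $E$), then the supremum defining $\Lambda$ is attained, by the argument of Section \ref{sec:upper}. Hence the finite coefficients of such families are exactly the numbers $1+1/\lambda(G)$, where $G$ ranges over all graphs with an edge.

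This separates families from single mixed graphs. Shearer \cite{Shearer} proved that the spectral radii of graphs are dense in $[\sqrt{2+\sqrt5},\infty)$. So the coefficients of finite families are dense in an interval. By Theorem \ref{thm:main}(a), the coefficients of single mixed graphs accumulate only at $1$.

Theorem \ref{thm:main}(b) does need a lower bound on $\lambda$. The star $K_{1,3}$ has spectral radius $\sqrt3$ and fewer than $\sqrt3+3$ vertices, but we claim that no $F$ has $\Lambda(F)=\sqrt3$. By Section \ref{sec:upper}, such an $F$ would be collapsible, and it would have no homomorphism to some template $B$ on at most four vertices with $\lambda(B)=\sqrt3$. This forces $D(B)=K_{1,3}$. By symmetry, assume that the center of the star has two out-neighbors. The transitive triangle has spectral radius $2$, so $F$ maps to it. This gives a proper $3$-coloring of $F$ in which the heads use only two colors. Send all tails to the center of $B$. Send the other vertices of those two colors to the two out-neighbors, and the other vertices of the third color to the fourth vertex. This is a homomorphism $F\to B$, a contradiction.

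We have not tried to estimate $\lambda_0$, and it would be interesting to have the complete list of exceptions. Our proof shows that there are none with $n\ge6$ and $\lambda(G)\ge n-2$, since in that range it uses only Lemma \ref{lem:coloring}. Apart from graphs on at most five vertices, the remaining question therefore concerns graphs with $n-3<\lambda(G)<n-2$.

Two further problems seem natural. First, the mixed graph $F$ in our construction is enormous, and we do not know how few vertices suffice for a coefficient of degree $d$. Second, Proposition \ref{prop:formula} also applies to finite families with no collapsible member. For these the relevant templates can be arbitrarily large, and we have not determined which values of $\Lambda$ occur.

\begin{thebibliography}{99}

\bibitem{AS}
N. Alon and A. Shapira.
\newblock Testing subgraphs in directed graphs.
\newblock {\em Journal of Computer and System Sciences}, 69:354--382, 2004.

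\bibitem{BG}
J. Brakensiek and V. Guruswami.
\newblock New hardness results for graph and hypergraph colorings.
\newblock In {\em 31st Conference on Computational Complexity}, LIPIcs 50, Article 14, 2016.

\bibitem{Diestel}
R. Diestel.
\newblock {\em Graph Theory}, 4th edition.
\newblock Graduate Texts in Mathematics 173, Springer, 2010.

\bibitem{DMZ}
D. Dong, N. Mani, and Y. Zhao.
\newblock Enumerating $k$-SAT functions.
\newblock In {\em Proceedings of the ACM-SIAM Symposium on Discrete Algorithms}, 2022.

\bibitem{GL}
D. Greenwell and L. Lov\'asz.
\newblock Applications of product colouring.
\newblock {\em Acta Mathematica Academiae Scientiarum Hungaricae}, 25:335--340, 1974.

\bibitem{LMT}
A. Lamaison, A. M\"uyesser, and M. Tait.
\newblock On a colored Tur\'an problem of Diwan and Mubayi.
\newblock arXiv:2010.02953, 2020.

\bibitem{LP}
X. Liu and O. Pikhurko.
\newblock Hypergraph Tur\'an densities can have arbitrarily large algebraic degree.
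\newblock {\em Journal of Combinatorial Theory, Series B}, 161, 2023.

\bibitem{MY}
N. Mani and E. Yu.
\newblock Tur\'an problems for mixed graphs.
\newblock {\em Journal of Combinatorial Theory, Series B}, 167, 2024.

\bibitem{MS}
T. S. Motzkin and E. G. Straus.
\newblock Maxima for graphs and a new proof of a theorem of Tur\'an.
\newblock {\em Canadian Journal of Mathematics}, 17:533--540, 1965.

\bibitem{Shearer}
J. B. Shearer.
\newblock On the distribution of the maximum eigenvalue of graphs.
\newblock {\em Linear Algebra and its Applications}, 114/115:17--20, 1989.

\end{thebibliography}

\end{document}
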